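\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\Ch}{\mathrm{Ch}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\def \proof {\noindent {\bf Proof.}\ \ }
\def \endproof {{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}

\begin{document}
\title{On the number of moments in Chevet's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if Banach spaces $E_1,\dots,E_d$, $d\geq2$, have cotypes $q_1,\dots,q_d$, then Chevet's estimate on the injective norm of a gaussian tensor holds for all independent, centred coefficients that are bounded in weak-$L_r$, where $r=q_1+\dots+q_d$. The condition is optimal, and this determines the critical moment for every choice of infinite-dimensional spaces. As a consequence, $q+2$ moments suffice for the isomorphic Dvoretzky--Milman theorem in every space of cotype $q$.
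\end{abstract}

\section{Introduction}
Many constructions in Asymptotic Geometric Analysis require an estimate on the norm of a random matrix acting between two normed spaces. We study this problem, and its analogue for tensors, in the following form.

Let $E_1,\dots,E_d$ be real Banach spaces and let $x^k=(x_i^k)_{i=1}^{n_k}$ be a sequence in $E_k$. Let $A=(a_\bi)$ be an array of independent, centred random variables, indexed by $\bi=(i_1,\dots,i_d)$, $1\leq i_k\leq n_k$. The injective norm of $\sum_\bi a_\bi\, x^1_{i_1}\otimes\dots\otimes x^d_{i_d}$ is
\begin{equation}\label{eq:norm}
\|A\|=\sup_{u^1\in U_1,\dots,u^d\in U_d}A(u^1,\dots,u^d),\qquad
A(u^1,\dots,u^d)=\sum_\bi a_\bi\, u^1_{i_1}\cdots u^d_{i_d},
\end{equation}
where $U_k=\{(f(x_i^k))_{i=1}^{n_k}: \|f\|_{E_k^*}\leq 1\}$ is a compact, convex, centrally symmetric subset of $\R^{n_k}$. For $d=2$ this is the norm of a random operator from $E_2^*$ to $E_1$.

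When the array is gaussian, $\E\|A\|$ is determined by two parameters of each factor.

\begin{Definition}
For a finite sequence $x=(x_i)$ in a Banach space $E$ set
$$
\ell(x)=\E\Bigl\|\sum_i g_ix_i\Bigr\|,\qquad \sigma(x)=\sup_{\|f\|_{E^*}\leq1}\Bigl(\sum_i f(x_i)^2\Bigr)^{1/2},
$$
where the $g_i$ are independent standard gaussian variables, and put
$$
\Ch=\Ch(x^1,\dots,x^d)=\sum_{k=1}^d\ell(x^k)\prod_{j\neq k}\sigma(x^j).
$$
\end{Definition}

\begin{Theorem}\label{thm:chevet}{\rm\cite{Che}}
If the $a_\bi$ are standard gaussian, then $d^{-1}\Ch\leq\E\|A\|\leq c(d)\Ch$.
\end{Theorem}
(The theorem is usually quoted for $d=2$; the same gaussian comparison gives the general case.) By the contraction principle, the upper bound extends to subgaussian arrays. For general norms there are also versions for unconditional log-concave matrices \cite{ALLPT}, for subexponential Weibull entries \cite{LS1} and for stable entries \cite{GMZ}, in which the right-hand side is adapted to the distribution.

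What is known under finitely many moments concerns specific norms. The spectral norm of an $m\times n$ matrix is $O(\sqrt m+\sqrt n)$ if the entries have four moments \cite{YBK,Lat}, and $2d$ moments play the same role for tensors of order $d$ on the Euclidean sphere \cite{SS}. Vershynin \cite{Ver} replaced one of the two Euclidean balls by an arbitrary ellipsoid, at the price of assuming $4+\eps$ moments, which left the case of four moments open. For norms from $\ell_p^n$ to $\ell_q^m$ we refer to \cite{LS2,PT}. These results rely on Hilbert space structure or on the coordinate structure of $\ell_p$, and they lead to the following general problem.

\begin{Question}\label{qu:main}
Given $E_1,\dots,E_d$, how many moments must the entries have for the inequality $\E\|A\|\leq C\cdot\Ch$ to hold, with a constant that does not depend on the sequences $x^1,\dots,x^d$ or on their lengths?
\end{Question}

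The answer is expressed in terms of cotype.

\begin{Definition}
A Banach space $E$ has cotype $q\in[2,\infty)$ with constant $K\geq1$ if
$$
\Bigl(\sum_j\|z_j\|^q\Bigr)^{1/q}\leq K\,\E\Bigl\|\sum_j\eps_jz_j\Bigr\|
$$
for every finite sequence $(z_j)$ in $E$, where the $\eps_j$ are independent random signs. The infimum of all such $q$ is denoted by $q(E)$, and $q(E)=\infty$ if there is none.
\end{Definition}
For instance, $L_p$ spaces, Schatten classes $S_p$ and their subspaces have cotype $\max\{2,p\}$ when $1\leq p<\infty$.

\begin{Remark}
For $d=1$ the critical exponent in Question \ref{qu:main} is $q(E_1)$, by the work of Maurey and Pisier \cite{MP}. Their result is of no direct use when $d\geq2$, since already the injective product of two Hilbert spaces contains $c_0$ and has no finite cotype.
\end{Remark}

Write $\|a\|_{r,\infty}=\sup_{t>0}t\Pr(|a|>t)^{1/r}$, and note that $\|a\|_{r,\infty}\leq\|a\|_{L_r}$. Our main result is that the cotype exponents of the factors add up.

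\begin{Theorem}\label{thm:main}
For $d\geq2$, $K\geq1$ and $2\leq q_1,\dots,q_d<\infty$ there are constants $c_1,c_2>0$, depending only on these parameters, with the following property. Assume that
\begin{description}
\item{$\bullet$} $E_k$ has cotype $q_k$ with constant $K$, and $x^k$ is a finite sequence in $E_k$;
\item{$\bullet$} the entries $a_\bi$ are independent and centred.
\end{description}
Then, for $r=q_1+\dots+q_d$,
$$
c_1\min_\bi\|a_\bi\|_{L_1}\cdot\Ch\ \leq\ \E\|A\|\ \leq\ c_2\max_\bi\|a_\bi\|_{r,\infty}\cdot\Ch .
$$
\end{Theorem}

The content of the theorem is the upper bound. The vectors $x^k_i$ are arbitrary; in particular, the sets $U_k$ need not be invariant under permutations or changes of signs.

The exponent is optimal for every choice of spaces. Call a centred random variable $a$ {\it admissible} for $E_1,\dots,E_d$ if there is a constant $C$ such that arrays of independent copies of $a$ satisfy $\E\|A\|\leq C\cdot \Ch$ for all finite sequences $x^k$ in $E_k$. The next statement settles Question \ref{qu:main}.

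\begin{Theorem}\label{thm:sharp}
Let $d\geq2$, let $E_1,\dots,E_d$ be infinite-dimensional, and set $r=\sum_kq(E_k)$.
\begin{description}
\item{$(1)$} If $r<\infty$, every centred $a\in\bigcup_{p>r}L_p$ is admissible, and every admissible $a$ satisfies $\|a\|_{r,\infty}<\infty$.
\item{$(2)$} If in addition each $E_k$ has cotype $q(E_k)$, a centred $a$ is admissible if and only if $\|a\|_{r,\infty}<\infty$.
\item{$(3)$} If $r=\infty$, a centred $a$ is admissible if and only if it is subgaussian.
\end{description}
\end{Theorem}

To prove Theorem \ref{thm:main} we slice the array according to the size of its entries. Those that exceed $t$ form a sparse array of density at most $t^{-r}$, and the norms of these sparse arrays have to be integrated in $t$. A factorization theorem of Pisier \cite{Pis} allows one to order the coordinates of $U_k$ so that its projections on late coordinates have small $\ell_\infty$-entropy. This divides the index set into dyadic boxes. In a box that contains few large entries we ignore cancellation and use a self-bounding argument in the manner of Rudelson \cite{Rud} and Rudelson and Vershynin \cite{RV2}. In the remaining boxes we use chaining in $\ell_\infty$ and induction on $d$. Both steps lose logarithms. However, the first loses only a logarithm of the {\it expected number of large entries in the box}, which is integrable, and the second gains a power of $t$. This is why the endpoint $r=\sum_kq_k$ can be reached.

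Treating one part of a sparse array by absolute values and another by cancellation is an idea of Kahn and Szemer\'edi \cite{FKS}. The use of Talagrand's theorem on exponential processes in Chevet-type bounds comes from \cite{ALLPT}, and the passage from Bernoulli averages to entropy through shattering is well known (see, e.g., \cite{RV1}).

\vskip0.4cm

Let us record what the theorem gives in Hilbert spaces. If $T_1,\dots,T_d$ are nonzero deterministic matrices and $x^k$ is the sequence of columns of $T_k$, then $\sigma(x^k)=\|T_k\|_{\rm op}$ and $\ell(x^k)\leq\|T_k\|_{\rm HS}$. Hence the injective norm of $(T_1\otimes\dots\otimes T_d)A$ has expectation at most
$$
c(d)\max_\bi\|a_\bi\|_{2d,\infty}\sum_{k=1}^d\|T_k\|_{\rm HS}\prod_{j\neq k}\|T_j\|_{\rm op}.
$$
For $d=2$ this removes the $\eps$ from Vershynin's theorem and allows a deterministic factor on each side of the random matrix. An application to the Dvoretzky--Milman theorem is given in Section \ref{sec:dvor}.

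\vskip0.4cm

Finally, some conventions. We write $[n]=\{1,\dots,n\}$. The operator $P_I$ sets the coordinates outside $I$ to zero, and $B_\infty$ is the unit ball of $\|\cdot\|_\infty$. A net of a set is always a subset of it. Random signs are independent of each other and of all other variables. In Section \ref{sec:proof}, the notation $X\lesssim Y$ means that $X\leq cY$ for a constant $c$ that depends only on $K,d,q_1,\dots,q_d$. We use symmetrization, the contraction principle and the inequalities of Khintchine, Bernstein and Rosenthal in their standard forms (see \cite{LT,BLM}).

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
The sets $U_k$ come with no useful coordinate structure, and their dimensions may be arbitrarily large compared with $\Ch$. The first task is therefore to find out which coordinates matter. For a sequence $x=(x_i)_{i=1}^n$ and $D\subset[n]$ set
$$
\rho(D)=\E\Bigl\|\sum_{i\in D}\eps_ix_i\Bigr\|,
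$$
and recall that $\rho([n])\leq\sqrt{\pi/2}\,\ell(x)$.

\begin{Lemma}\label{lem:pisier}
If $E$ has cotype $q$ with constant $K$, there is a probability measure $\mu$ on $[n]$ such that $\rho(D)\leq2K\rho([n])\,\mu(D)^{1/q}$ for every $D\subset[n]$.
\end{Lemma}

\proof Pisier's theorem \cite{Pis} states that if an operator $T$ from $\ell_\infty^n$ into a Banach space satisfies $(\sum_j\|Tb_j\|^q)^{1/q}\leq M\|\sum_j|b_j|\,\|_\infty$ for all finite sequences $(b_j)$, then for some probability measure $\mu$ and every $b$,
$$
\|Tb\|\leq q^{1/q}M\|b\|_{L_1(\mu)}^{1/q}\|b\|_\infty^{1-1/q}.
$$
Define $T:\ell_\infty^n\to L_1(E)$ by $Tb=\sum_i\eps_ib(i)x_i$. If $\|\sum_j|b_j|\,\|_\infty\leq1$, then Jensen's inequality, cotype and the contraction principle give
$$
\Bigl(\sum_j\|Tb_j\|_{L_1(E)}^q\Bigr)^{1/q}\leq\E\Bigl(\sum_j\|Tb_j\|_E^q\Bigr)^{1/q}
\leq K\,\E\Bigl\|\sum_i\eps_i\Bigl(\sum_j\eps_j'b_j(i)\Bigr)x_i\Bigr\|\leq K\rho([n]).
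$$
It remains to take for $b$ the indicator of $D$.
\endproof

Next we reduce the problem to sparse arrays of signs. For $0<\delta\leq1$ let $(\delta_\bi)$ be independent $\{0,1\}$-valued variables of mean $\delta$, and put
$$
A_\delta=(\delta_\bi\eps_\bi),\qquad S(\delta)=\E\|A_\delta\|.
$$
If the $a_\bi$ are independent and centred, and $\|a_\bi\|_{p,\infty}\leq1$, then
\begin{equation}\label{eq:layer}
\E\|A\|\leq2\E\|(\eps_\bi|a_\bi|)\|\leq2\int_0^\infty\E\|(\eps_\bi{\bf 1}_{\{|a_\bi|>t\}})\|\,dt\leq2\int_0^\infty S(\min\{1,t^{-p}\})\,dt.
\end{equation}
In the last step one couples the variables so that ${\bf 1}_{\{|a_\bi|>t\}}\leq\delta_\bi$ and applies the contraction principle. The same coupling shows that $S$ is non-decreasing.

When $d=1$, Lemma \ref{lem:pisier} and Jensen's inequality give $S(\delta)\leq2K\rho([n])\delta^{1/q}$. Thus \eqref{eq:layer} recovers the Maurey--Pisier inequality: for $p>q$ and independent, centred $a_i$,
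\begin{equation}\label{eq:MP}
\E\Bigl\|\sum_ia_ix_i\Bigr\|\leq c(K,q,p)\max_i\|a_i\|_{L_p}\cdot\rho([n]).
\end{equation}
In particular, $\ell(x)$ and $\rho([n])$ are equivalent.

\vskip0.4cm

From now on $d\geq2$, so that $r\geq4$ and $q_k\leq r-2$ for every $k$. We may assume that $\sigma(x^k)=1$ for every $k$. Then $U_k$ is contained in the Euclidean unit ball and $\ell(x^k)\geq\sqrt{2/\pi}$. Set
$$
w=3K\max_k\ell(x^k),\qquad\hbox{so that}\qquad 2\leq w\lesssim\Ch.
$$
The upper bound is proved by induction on $d$, and the only form in which the induction hypothesis is used is the following:
\begin{description}
\item{(H)} Let $A'=(a'_{\bf j})$ be an array of order $d-1$ with independent, centred entries, whose norm is defined by any $d-1$ of the sets $U_k$. Then $\E\|A'\|\lesssim w\max_{\bf j}\|a'_{\bf j}\|_{L_{r-1}}$.
\end{description}
The sum of any $d-1$ of the exponents $q_k$ is at most $r-2$. Hence (H) follows from \eqref{eq:MP} if $d=2$, and from Theorem \ref{thm:main} for $d-1$ factors if $d>2$.

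Let $\rho_k$ and $\mu_k$ be associated with $x^k$ as in Lemma \ref{lem:pisier}. Relabel the vectors so that $\mu_k(\{i\})$ is non-increasing in $i$, and therefore at most $1/i$. For every nonempty $D\subset[n_k]$,
\begin{equation}\label{eq:rho}
\rho_k(D)\leq\min\Bigl\{|D|^{1/2},\ w,\ w\Bigl(\frac{|D|}{\min D}\Bigr)^{1/q_k}\Bigr\}.
\end{equation}
Put $N_{k,l}=(2^lw)^{q_k}$ and define
$$
J_{k,0}=[n_k],\qquad J_{k,l}=\{i\in[n_k]:i>N_{k,l}\}\ \ (l\geq1),\qquad I_{k,l}=J_{k,l}\setminus J_{k,l+1}.
$$
Thus $|I_{k,l}|\leq N_{k,l+1}$, and since $q_k\geq2$, \eqref{eq:rho} implies that
\begin{equation}\label{eq:rho-level}
\rho_k(D)\leq2^{-l}|D|^{1/2}\qquad\hbox{for every }D\subset J_{k,l}.
\end{equation}
Taking for $D$ a singleton shows that $|u_i|\leq2^{-l}$ for $u\in U_k$ and $i\in J_{k,l}$.

For a vector $\bl=(l_1,\dots,l_d)$ of nonnegative integers let $|\bl|=\sum_kl_k$ and
$$
N_\bl=\prod_{k=1}^dN_{k,l_k+1}=(2w)^r\,2^{\sum_kq_kl_k}.
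$$
Also, set $\phi(m)=\min\{m,\log^4(2+m)\}$. The heart of the proof is an estimate on sparse arrays.

\begin{Lemma}\label{lem:key}
One has $S(1)\lesssim w$, and for every $t\geq2$,
$$
S(t^{-r})\lesssim t^{-1-1/r}(\log t)^{d+3}\,w+\sum_{\bl}2^{-|\bl|}\phi(t^{-r}N_\bl).
$$
\end{Lemma}

Its proof uses two preliminary facts, followed by one estimate for each of the two kinds of boxes. The first fact concerns entropy.

\begin{Lemma}\label{lem:entropy}
Let $I\subset J_{k,l}$ be nonempty, $\alpha=2^{-l}$ and $0<\tau\leq\alpha$. Then $P_IU_k$ has a $\tau$-net ${\cal N}$ with respect to $\|\cdot\|_\infty$ for which
$$
\log|{\cal N}|\lesssim\min\Bigl\{\frac{\alpha^2}{\tau^2},\frac w\tau\Bigr\}\log^2\Bigl(\frac{2n\alpha}{\tau}\Bigr),\qquad\hbox{where }n=\min\{|I|,(2w/\tau)^{q_k}\}.
$$
\end{Lemma}

\proof A set $W$ is said to $\beta$-shatter a set of coordinates $D$ if there is $h\in\R^D$ such that for every $\eta\in\{-1,1\}^D$, some $u\in W$ satisfies $\eta_i(u_i-h_i)\geq\beta$ for all $i\in D$. We use a theorem of Alon, Ben-David, Cesa-Bianchi and Haussler \cite{ABCH} (see also \cite[Chapter 12]{AB}): there are absolute constants $c,C>0$ such that if $W\subset[-\alpha,\alpha]^n$, $0<\tau\leq\alpha$, and $W$ does not $c\tau$-shatter any set of more than $v\geq1$ coordinates, then $W$ has a $\tau$-net in $\|\cdot\|_\infty$ of cardinality at most $\exp(Cv\log^2(2n\alpha/\tau))$.

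By \eqref{eq:rho}, $|u_i|\leq\tau/2$ whenever $u\in U_k$ and $i>(2w/\tau)^{q_k}$. Such coordinates may be ignored, and at most $n$ remain. If $D\subset I$ is $c\tau$-shattered by $U_k$, then
$$
c\tau|D|\leq\E\sup_{u\in U_k}\sum_{i\in D}\eps_i(u_i-h_i)=\rho_k(D)\leq\min\{\alpha|D|^{1/2},w\}
$$
by \eqref{eq:rho} and \eqref{eq:rho-level}. Hence $|D|\lesssim\min\{\alpha^2/\tau^2,w/\tau\}$, and this minimum is at least $1$.
\endproof

The second fact deals with vectors all of whose coordinates are small.

\begin{Lemma}\label{lem:flat}
Let $I_k\subset[n_k]$, $0<\kappa,\delta\leq1$ and $W_k=2P_{I_k}U_k\cap\kappa B_\infty$. Then
$$
\E\sup_{v^1\in W_1,\dots,v^d\in W_d}A_\delta(v^1,\dots,v^d)\lesssim(\sqrt\delta+\kappa)w.
$$
\end{Lemma}

\proof Recall that for a metric space $(T,\Delta)$,
$$
\gamma_p(T,\Delta)=\inf\sup_{v\in T}\sum_{s\geq0}2^{s/p}{\rm diam}({\cal A}_s(v)).
$$
Here the infimum is over increasing sequences of partitions with $|{\cal A}_0|=1$ and $|{\cal A}_s|\leq2^{2^s}$, and ${\cal A}_s(v)$ is the cell containing $v$. We need two results of Talagrand \cite{Tal1,Tal2}. First, if the $\zeta_i$ are independent, standard symmetric exponential variables and $T\subset\R^n$, then
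$$
\gamma_2(T,\|\cdot\|_2)+\gamma_1(T,\|\cdot\|_\infty)\leq C\,\E\sup_{v\in T}\sum_i\zeta_iv_i .
$$
Second, if a centred process satisfies
$$
\Pr(|Z_v-Z_{v'}|>y)\leq2\exp\bigl(-\min\{y^2/\Delta_2(v,v')^2,\ y/\Delta_1(v,v')\}\bigr)
$$
for two metrics $\Delta_1,\Delta_2$ and all $y>0$, then $\E\sup_{v\in T}Z_v\leq C(\gamma_2(T,\Delta_2)+\gamma_1(T,\Delta_1))$.

By the first result and \eqref{eq:MP}, both $\gamma_2(W_k,\|\cdot\|_2)$ and $\gamma_1(W_k,\|\cdot\|_\infty)$ are $\lesssim w$. For $v,v'\in T=\prod_kW_k$, changing one factor at a time shows that
\begin{align*}
\|v^1\otimes\dots\otimes v^d-v'^1\otimes\dots\otimes v'^d\|_2&\leq2^{d-1}\sum_k\|v^k-v'^k\|_2,\\
\|v^1\otimes\dots\otimes v^d-v'^1\otimes\dots\otimes v'^d\|_\infty&\leq\kappa\sum_k\|v^k-v'^k\|_\infty .
\end{align*}
By Bernstein's inequality, the second result applies to $Z_v=A_\delta(v^1,\dots,v^d)$ with $\Delta_2=c(d)\sqrt\delta\sum_k\|v^k-v'^k\|_2$ and $\Delta_1=c\kappa\sum_k\|v^k-v'^k\|_\infty$. Finally, the $\gamma_p$ functional of a product of $d$ spaces, endowed with the sum of the metrics, is at most $c(d)$ times the sum of their $\gamma_p$ functionals: take products of partitions and shift the index $s$ by $\lceil\log_2d\rceil$.
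\endproof

For a box $Q=I_1\times\dots\times I_d$ let
$$
S_Q(\delta)=\E\sup_{u^1\in U_1,\dots,u^d\in U_d}A_\delta(P_{I_1}u^1,\dots,P_{I_d}u^d).
$$
Empty boxes contribute nothing and will be disregarded. We begin with boxes in which few entries are selected. It is essential that the logarithm in the next lemma involves only $m$.

\begin{Lemma}\label{lem:few}
Let $Q=\prod_kI_{k,l_k}$ and assume that $m=\delta N_\bl\leq w^2$. Then $S_Q(\delta)\lesssim2^{-|\bl|}\phi(m)$.
\end{Lemma}

\proof Let $M=\sum_{\bi\in Q}\delta_\bi$, and note that $\E M\leq m$. Each selected entry contributes at most $2^{-|\bl|}$, so $S_Q(\delta)\leq2^{-|\bl|}m$.

For the other bound, set $R_k^2=\sup_{u\in U_k}\sum_{\bi\in Q}\delta_\bi u_{i_k}^2$. By the Cauchy--Schwarz inequality,
$$
S_Q(\delta)\leq(\E R_1^2)^{1/2}(\E R_2^2)^{1/2}\prod_{k\geq3}2^{-l_k}.
$$
Thus, fixing $k$ and writing $R=R_k$ and $\alpha=2^{-l_k}$, it is enough to prove that
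\begin{equation}\label{eq:R}
\E R^2\lesssim\alpha^2\log^4(2+m).
\end{equation}
Since $\|u\|_2\leq1$ for $u\in U_k$,
$$
\E\sum_{\bi\in Q}\delta_\bi u_{i_k}^2\leq\delta\prod_{j\neq k}N_{j,l_j+1}=\frac m{N_{k,l_k+1}}\leq\frac{w^2}{(2^{l_k}w)^2}=\alpha^2,
$$
and by symmetrization,
\begin{equation}\label{eq:R-sym}
\E R^2\leq\alpha^2+2\E\sup_{u\in U_k}\Bigl|\sum_{\bi\in Q}\eps_\bi\delta_\bi u_{i_k}^2\Bigr|.
\end{equation}

Condition on $(\delta_\bi)$ and assume that $M\geq1$. Let $I$ be the set of $k$-th indices of the selected entries of $Q$, so $|I|\leq M$. Let $s_1$ be the integer for which $M\leq2^{s_1}<2M$. For $1\leq s\leq s_1$, Lemma \ref{lem:entropy} provides an $\alpha2^{-s}$-net of $P_IU_k$ whose cardinality has logarithm $\lesssim4^s\log^2(2+M)$. Denote by $\pi_su$ a point of that net nearest to $P_Iu$, and put $\pi_0u=0$. Because the nets are contained in $P_IU_k$,
$$
\Bigl(\sum_{\bi\in Q}\delta_\bi\bigl((\pi_su)_{i_k}^2-(\pi_{s-1}u)_{i_k}^2\bigr)^2\Bigr)^{1/2}\leq2R\,\|\pi_su-\pi_{s-1}u\|_\infty\leq6R\alpha2^{-s}.
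$$
The maximal inequality for finitely many Bernoulli sums now gives
$$
\E_\eps\sup_{u\in U_k}\Bigl|\sum_{\bi\in Q}\eps_\bi\delta_\bi\bigl((\pi_su)_{i_k}^2-(\pi_{s-1}u)_{i_k}^2\bigr)\Bigr|\lesssim R\alpha\log(2+M).
$$
There are $s_1\lesssim\log(2+M)$ values of $s$, and the remainder satisfies
$$
\sum_{\bi\in Q}\delta_\bi\,|u_{i_k}^2-(\pi_{s_1}u)_{i_k}^2|\leq M\cdot2\alpha\cdot\alpha2^{-s_1}\leq2\alpha^2 .
$$
Substituting in \eqref{eq:R-sym},
$$
\E R^2\lesssim\alpha^2+\alpha\,\E\bigl(R\log^2(2+M)\bigr)\leq\alpha^2+\alpha(\E R^2)^{1/2}\bigl(\E\log^4(2+M)\bigr)^{1/2}.
$$
The function $y\mapsto\log^4(e^3+y)$ is concave on $[0,\infty)$, so $\E\log^4(2+M)\lesssim\log^4(2+m)$. Solving the quadratic inequality for $(\E R^2)^{1/2}$ yields \eqref{eq:R}.
\endproof

The next estimate places no restriction on the number of selected entries.

\begin{Lemma}\label{lem:many}
Let $t\geq2$ and $Q=\prod_kI_k$, where $I_k\subset J_{k,l_k}$ and $2^{l_k}\leq2t^2$ for every $k$. Then
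$$
S_Q(t^{-r})\lesssim\bigl(t^{-1-1/r}w+2^{-|\bl|}\log^2(tw)\bigr)\log t.
$$
\end{Lemma}

\proof Put $\delta=t^{-r}$, $\kappa=t^{-4/3}$ and $V_k=P_{I_k}U_k$. Since $r\geq4$, we have $\sqrt\delta\leq t^{-2}\leq\kappa\leq t^{-1-1/r}$. Let $s_0$ be the least nonnegative integer $s$ for which $\min\{2^{-s},w4^{-s}\}\leq\kappa$. Then
\begin{equation}\label{eq:s0}
1\leq s_0\lesssim\log t,\qquad2^{s_0}\leq2/\kappa,\qquad4^{s_0}\leq4w/\kappa.
\end{equation}
For $1\leq s\leq s_0$ apply Lemma \ref{lem:entropy} to $V_k$ with $\tau=\min\{2^{-l_k-s},w4^{-s}\}$. The first factor in that lemma is then at most $4^s$. Moreover, $1/\tau$ is bounded by a fixed power of $t$, so the logarithm there is $\lesssim\log(tw)$. Hence the logarithm of the cardinality of the net is $\lesssim H_s$, where
$$
H_s=4^s\log^2(tw).
$$
For $u\in V_k$ let $\pi_su$ be a nearest point of the net, let $\pi_0u=0$, and set $u_{(s)}=u-\pi_su$. Thus $\|u_{(s)}\|_\infty\leq2^{-l_k-s}$ for $0\leq s\leq s_0$, and $\|u_{(s_0)}\|_\infty\leq\kappa$. For $s\geq1$, the vectors $u_{(s)}$, $u_{(s-1)}$ and $\pi_su-\pi_{s-1}u=u_{(s-1)}-u_{(s)}$ all belong to
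$$
W_{k,s}=2V_k\cap3\cdot2^{-l_k-s}B_\infty ,
$$
and the last of them ranges over a finite set ${\cal D}_{k,s}$ with $\log|{\cal D}_{k,s}|\lesssim H_s$.

By multilinearity, for $u^k\in V_k$,
\begin{align}\label{eq:telescope}
&A_\delta(u^1,\dots,u^d)=A_\delta(u^1_{(s_0)},\dots,u^d_{(s_0)})\\
&\qquad+\sum_{s=1}^{s_0}\sum_{k=1}^dA_\delta\bigl(u^1_{(s)},\dots,u^{k-1}_{(s)},\ \pi_su^k-\pi_{s-1}u^k,\ u^{k+1}_{(s-1)},\dots,u^d_{(s-1)}\bigr).\nonumber
\end{align}
By Lemma \ref{lem:flat}, the expected supremum of the first term on the right is $\lesssim\kappa w\leq t^{-1-1/r}w$. The term indexed by $(s,k)$ is at most $\max_{z\in{\cal D}_{k,s}}Z_z$, where
$$
Z_z=\sup\bigl\{A_\delta(v^1,\dots,v^{k-1},z,v^{k+1},\dots,v^d):\ v^j\in W_{j,s}\hbox{ for }j\neq k\bigr\}.
$$

Fix $z\in{\cal D}_{k,s}$. Summing $A_\delta$ against $z$ in the $k$-th index produces an array of order $d-1$. Its entries $\sum_{i_k}z_{i_k}\delta_\bi\eps_\bi$ are independent and centred, and by Rosenthal's inequality their $L_{r-1}$ norms are
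$$
\lesssim\sqrt\delta\,\|z\|_2+\delta^{1/(r-1)}\|z\|_{r-1}\lesssim\delta^{1/(r-1)}\leq t^{-1-1/r}.
$$
Therefore, (H) implies that $\E Z_z\lesssim t^{-1-1/r}w$.

The variable $Z_z$ is a supremum of sums of independent, centred random variables. Each sum has variance at most $\nu^2=4^d\delta$ and, since $d\geq2$, each summand is bounded in absolute value by $b=3^d2^{-|\bl|}4^{-s}$. Talagrand's concentration inequality for empirical processes (see \cite{KR} for summands that are not identically distributed) shows that for every $y>0$,
$$
\Pr\bigl(Z_z>2\E Z_z+C(\nu\sqrt y+by)\bigr)\leq e^{-y}.
$$
By the union bound and integration,
$$
\E\max_{z\in{\cal D}_{k,s}}Z_z\lesssim t^{-1-1/r}w+\sqrt{\delta H_s}+2^{-|\bl|}4^{-s}H_s .
$$
The last term equals $2^{-|\bl|}\log^2(tw)$. As for the middle one, \eqref{eq:s0} gives
$$
\sqrt{\delta H_s}\leq2t^{-2}\sqrt{w/\kappa}\,\log(tw)=2t^{-4/3}\sqrt w\log(tw)\lesssim t^{-5/4}w\leq t^{-1-1/r}w.
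$$
The claim follows because the double sum in \eqref{eq:telescope} has $ds_0\lesssim\log t$ terms.
\endproof

\noindent{\bf Proof of Lemma \ref{lem:key}.} The bound $S(1)\lesssim w$ follows from Lemma \ref{lem:flat} with $\kappa=\delta=1$ and $I_k=[n_k]$.

Fix $t\geq2$ and let $L$ be the integer for which $t^2\leq2^L<2t^2$. Partition each $[n_k]$ into $I_{k,0},\dots,I_{k,L-1}$ and $J_{k,L}$. The products of these sets form $(L+1)^d\lesssim(\log t)^d$ boxes $Q_\bl$, indexed by $\bl\in\{0,\dots,L\}^d$, and
$$
S(t^{-r})\leq\sum_\bl S_{Q_\bl}(t^{-r}).
$$
If $\max_kl_k<L$ and $t^{-r}N_\bl\leq w^2$, Lemma \ref{lem:few} applies. These boxes account for the sum in the statement.

Set $\theta=t^{-1-1/r}w$. We claim that every other box satisfies
\begin{equation}\label{eq:gain}
2^{-|\bl|}\leq4\min\{1,\theta\}.
\end{equation}
If some $l_k=L$, then $2^{-|\bl|}\leq t^{-2}\leq\theta$. Otherwise $t^{-r}N_\bl>w^2$, and since $q_k\leq r-2$,
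$$
w^2<t^{-r}(2w)^r\,2^{(r-2)|\bl|}.
$$
Hence $2^{-|\bl|}<(2/t)^{r/(r-2)}w\leq4\theta$, which proves \eqref{eq:gain}.

Now $tw\leq t^3\theta$, so $\log(tw)\lesssim\log t\cdot\log(2+\theta)$. Also, $\min\{1,\theta\}\log^2(2+\theta)\lesssim\theta$. Thus \eqref{eq:gain} gives $2^{-|\bl|}\log^2(tw)\lesssim\theta\log^2t$, and by Lemma \ref{lem:many}, $S_{Q_\bl}(t^{-r})\lesssim\theta\log^3t$. Summing over these boxes completes the proof.
\endproof

\noindent{\bf Proof of Theorem \ref{thm:main}.} For the upper bound, assume that $\max_\bi\|a_\bi\|_{r,\infty}=1$. The integral $\int_0^\infty\phi(y^{-r})\,dy$ is finite, and by a change of variables $\int_0^\infty\phi(t^{-r}N_\bl)\,dt\lesssim N_\bl^{1/r}$. Combining \eqref{eq:layer} and Lemma \ref{lem:key},
\begin{align*}
\E\|A\|&\leq4S(1)+2\int_2^\infty S(t^{-r})\,dt\\
&\lesssim w+w\int_2^\infty t^{-1-1/r}(\log t)^{d+3}\,dt+\sum_\bl2^{-|\bl|}N_\bl^{1/r}.
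\end{align*}
Since $q_k<r$ for every $k$,
$$
\sum_\bl2^{-|\bl|}N_\bl^{1/r}=2w\prod_{k=1}^d\ \sum_{l\geq0}2^{-l(1-q_k/r)}\lesssim w.
$$
Thus $\E\|A\|\lesssim w\lesssim\Ch$, and the induction is complete.

For the lower bound, symmetrization, Jensen's inequality and the contraction principle give
$$
\E\|A\|\geq\tfrac12\E\|(\eps_\bi|a_\bi|)\|\geq\tfrac12\min_\bi\|a_\bi\|_{L_1}\cdot S(1).
$$
Fix $k$, and for each $j\neq k$ choose $u^j\in U_j$ with $\|u^j\|_2=1$. The variables $\xi_i=\sum_{\bi:\,i_k=i}\eps_\bi\prod_{j\neq k}u^j_{i_j}$ are independent and symmetric, and by Khintchine's inequality $\E|\xi_i|\geq1/\sqrt2$. Hence
$$
S(1)\geq\E\Bigl\|\sum_i\xi_ix^k_i\Bigr\|\geq\rho_k([n_k])/\sqrt2\gtrsim\ell(x^k),
$$
where the last inequality follows from \eqref{eq:MP}. Averaging over $k$ shows that $S(1)\gtrsim\Ch$.
\endproof

\noindent{\bf Proof of Theorem \ref{thm:sharp}.} The sufficiency statements in (1) and (2) follow from Theorem \ref{thm:main}; in (1), choose $q_k>q(E_k)$ with $\sum_kq_k\leq p$. Sufficiency in (3) follows from Theorem \ref{thm:chevet}, symmetrization and contraction, because for a subgaussian $a$ the variable $|a|$ is stochastically dominated by a multiple of $1+|g|$.

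For necessity we use the Maurey--Pisier theorem \cite{MP}: if $E$ is infinite-dimensional and $q=q(E)\in[2,\infty]$, then for every $n$ there are $x_1,\dots,x_n\in E$ such that
$$
\|b\|_q\leq\Bigl\|\sum_ib_ix_i\Bigr\|\leq2\|b\|_q\qquad\hbox{for all }b\in\R^n .
$$
Such a sequence satisfies $\sigma(x)\leq2$. Also, $\ell(x)\leq c(q)n^{1/q}$ if $q<\infty$, and $\ell(x)\leq c\sqrt{\log(2n)}$ if $q=\infty$. Choose each $x^k$ in this way. By the Hahn--Banach theorem, $U_k$ contains the standard unit vectors, and therefore $\|A\|\geq\max_\bi|a_\bi|$.

Observe that if the maximum of $N$ independent copies of $|a|$ has mean at most $y$, then Markov's inequality gives $(1-\Pr(|a|>2y))^N\geq1/2$, and so
\begin{equation}\label{eq:max}
\Pr(|a|>2y)\leq1/N.
\end{equation}
Let $a$ be admissible. If $r<\infty$ and $t\geq1$, take $n_k=\lceil t^{q(E_k)}\rceil$. The array has at least $t^r$ entries and $\E\|A\|\leq C't$, with $C'$ independent of $t$. By \eqref{eq:max}, $\Pr(|a|>2C't)\leq t^{-r}$. If $r=\infty$, say $q(E_1)=\infty$, take $n_1=n$ and $n_k=1$ for $k>1$. Then $\Pr(|a|>2C'\sqrt{\log(2n)})\leq1/n$ for every $n$, which means that $a$ is subgaussian.
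\endproof

\section{Applications to Euclidean embeddings}\label{sec:dvor}
The Dvoretzky--Milman theorem \cite{Mil} produces Euclidean subspaces of a normed space as ranges of random operators; see \cite{AGM} for an account. Given a nonzero sequence $x=(x_i)_{i=1}^n$ in $E$ and an $n\times m$ matrix $A=(a_{ij})$, define $\Gamma:\ell_2^m\to E$ by
$$
\Gamma v=\sum_{i=1}^n(Av)_i\,x_i,\qquad\hbox{and set}\qquad k_*=\bigl(\ell(x)/\sigma(x)\bigr)^2 .
$$
If $A$ is gaussian and $m\leq ck_*$, then with high probability $\|\Gamma v\|$ is equivalent to $\ell(x)\|v\|_2$ for all $v$.

Mendelson and Tomczak-Jaegermann \cite{MT} proved that in spaces of finite cotype the same isomorphic conclusion holds for subgaussian matrices. Heavy-tailed ensembles that reach the dimension $k_*$ in arbitrary spaces were constructed in \cite{Men,BM}; they are products of random matrices and do not have independent entries. Theorem \ref{thm:main} identifies the exact condition for a single matrix with independent entries.

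\begin{Theorem}\label{thm:dvor}
For $q\geq2$, $K,M\geq1$ and $0<\eta<1$ there are constants $c,C>0$, depending only on these parameters, with the following property. Let $E$ have cotype $q$ with constant $K$. Let the $a_{ij}$ be independent and centred, with variance $1$ and $\|a_{ij}\|_{q+2,\infty}\leq M$. If $1\leq m\leq ck_*$, then with probability at least $1-\eta$,
\begin{equation}\label{eq:dvor}
c\,\ell(x)\|v\|_2\leq\|\Gamma v\|\leq C\,\ell(x)\|v\|_2\qquad\hbox{for every }v\in\R^m.
\end{equation}
\end{Theorem}

\proof In this proof constants may depend on $q,K,M$ and $\eta$. Write $\ell=\ell(x)$, $\sigma=\sigma(x)$ and $\rho=\rho([n])$, and recall that $\rho$ is equivalent to $\ell$. Apply Theorem \ref{thm:main} to $x$ and the standard basis of $\ell_2^m$, a space of cotype $2$. For $m\leq k_*$ it gives $\E\|\Gamma\|\leq C_0(\ell+\sigma\sqrt m)\leq2C_0\ell$. Thus, with probability at least $1-\eta/2$,
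\begin{equation}\label{eq:dvor-upper}
\|\Gamma\|\leq C_1\ell .
\end{equation}

Next, we show that for each fixed unit vector $v$,
\begin{equation}\label{eq:small-ball}
\Pr(\|\Gamma v\|\leq2c_1\ell)\leq C_2\exp(-c_2k_*).
\end{equation}
We use Talagrand's convex concentration inequality \cite{Tal3}: if $F$ is convex and $\lambda$-Lipschitz on $\ell_2^n$, and $Y$ has independent coordinates in $[-1,1]$, then $\Pr(|F(Y)-\E F(Y)|\geq y)\leq C'\exp(-c'y^2/\lambda^2)$ for absolute constants $c',C'$.

The variables $\xi_i=(Av)_i$ are independent and have variance $1$. Since $q+2\geq4$, Rosenthal's inequality bounds their third moments in terms of $M$. Let $\zeta_i=\xi_i-\xi_i'$, where $(\xi_i')$ is an independent copy of $(\xi_i)$. By the Paley--Zygmund and Markov inequalities, there is $b=b(M)\in(0,1)$ such that each $i$ belongs to the random set
$$
D=\{i:\ b\leq|\zeta_i|\leq1/b\}
$$
with probability at least $b$. The function $F(y)=\E_\eps\|\sum_i\eps_iy_ix_i\|$ is convex and $\sigma$-Lipschitz, and $F({\bf 1}_D)=\rho(D)$. By Jensen's inequality and contraction, $\E\rho(D)\geq b\rho$. Hence $\rho(D)\geq b\rho/2$ outside an event of probability at most $C'\exp(-c_3k_*)$.

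Write $\zeta_i=\eps_i|\zeta_i|$, and condition on all the $|\zeta_i|$ and on the signs outside $D$. Then $\|\sum_i\zeta_ix_i\|$ is a convex, $(\sigma/b)$-Lipschitz function of the remaining signs. Since $\E\|z+X\|\geq\E\|X\|$ for a fixed $z$ and a symmetric $X$, its conditional mean is at least $b\rho(D)$. A second application of the concentration inequality yields
$$
\Pr(\|\Gamma v\|\leq b^2\rho/8)^2\leq\Pr\Bigl(\Bigl\|\sum_i\zeta_ix_i\Bigr\|\leq b^2\rho/4\Bigr)\leq2C'\exp(-c_4k_*),
$$
and \eqref{eq:small-ball} follows.

We may assume that $c_1\leq C_1$. Take a $(c_1/C_1)$-net of $S^{m-1}$ with at most $(3C_1/c_1)^m$ points. The assumption $1\leq m\leq ck_*$ forces $k_*\geq1/c$. Thus, if $c$ is small enough, \eqref{eq:small-ball} shows that with probability at least $1-\eta/2$ one has $\|\Gamma v\|>2c_1\ell$ on the net. Together with \eqref{eq:dvor-upper}, this gives $\|\Gamma v\|\geq c_1\ell$ on the whole sphere.
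\endproof

The tail assumption in Theorem \ref{thm:dvor} cannot be weakened. For the standard basis of $\ell_q^n$ one has $\sigma(x)=1$, while $\ell(x)$ is of order $n^{1/q}$. When $m=\lfloor ck_*\rfloor$, the number of entries of $A$ is therefore of order $n^{(q+2)/q}$. Suppose that the entries are independent copies of $a$, and that the upper bound in \eqref{eq:dvor} holds with probability at least $1/2$ for all large $n$. Since $\|\Gamma\|\geq\max_{i,j}|a_{ij}|$, the argument leading to \eqref{eq:max} gives $\Pr(|a|>C''n^{1/q})\leq C''n^{-(q+2)/q}$ for all large $n$, that is, $\|a\|_{q+2,\infty}<\infty$.

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{ALLPT} R.~Adamczak, R.~Lata{\l}a, A.~E. Litvak, A.~Pajor and N.~Tomczak-Jaegermann. Chevet type inequality and norms of submatrices. {\it Studia Math.} 210, 2012.

\bibitem{ABCH} N.~Alon, S.~Ben-David, N.~Cesa-Bianchi and D.~Haussler. Scale-sensitive dimensions, uniform convergence, and learnability. {\it J. ACM} 44, 1997.

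\bibitem{AB} M.~Anthony and P.~L. Bartlett. {\it Neural Network Learning: Theoretical Foundations}. Cambridge University Press, 1999.

\bibitem{AGM} S.~Artstein-Avidan, A.~Giannopoulos and V.~D. Milman. {\it Asymptotic Geometric Analysis, Part I}. American Mathematical Society, 2015.

\bibitem{BM} D.~Bartl and S.~Mendelson. Optimal non-gaussian Dvoretzky--Milman embeddings. {\it Int. Math. Res. Not.}, 2024.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart. {\it Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{Che} S.~Chevet. S\'eries de variables al\'eatoires gaussiennes \`a valeurs dans $E\hat\otimes_\eps F$. Application aux produits d'espaces de Wiener abstraits. {\it S\'eminaire sur la G\'eom\'etrie des Espaces de Banach (1977--1978)}, Exp.~19, \'Ecole Polytechnique, 1978.

\bibitem{FKS} J.~Friedman, J.~Kahn and E.~Szemer\'edi. On the second eigenvalue in random regular graphs. {\it Proc. 21st ACM Symposium on Theory of Computing}, 1989.

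\bibitem{GMZ} E.~Gin\'e, M.~B. Marcus and J.~Zinn. A version of Chevet's theorem for stable processes. {\it J. Funct. Anal.} 63, 1985.

\bibitem{KR} T.~Klein and E.~Rio. Concentration around the mean for maxima of empirical processes. {\it Ann. Probab.} 33, 2005.

\bibitem{Lat} R.~Lata{\l}a. Some estimates of norms of random matrices. {\it Proc. Amer. Math. Soc.} 133, 2005.

\bibitem{LS1} R.~Lata{\l}a and M.~Strzelecka. Chevet-type inequalities for subexponential Weibull variables and estimates for norms of random matrices. {\it Electron. J. Probab.} 29, 2024.

\bibitem{LS2} R.~Lata{\l}a and M.~Strzelecka. Operator $\ell_p\to\ell_q$ norms of random matrices with iid entries. {\it J. Funct. Anal.} 288, 2025.

\bibitem{LT} M.~Ledoux and M.~Talagrand. {\it Probability in Banach Spaces}. Springer, 1991.

\bibitem{MP} B.~Maurey and G.~Pisier. S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach. {\it Studia Math.} 58, 1976.

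\bibitem{Men} S.~Mendelson. An isomorphic Dvoretzky--Milman theorem using general random ensembles. {\it J. Funct. Anal.} 283, 2022.

\bibitem{MT} S.~Mendelson and N.~Tomczak-Jaegermann. A subgaussian embedding theorem. {\it Israel J. Math.} 164, 2008.

\bibitem{Mil} V.~D. Milman. A new proof of A.~Dvoretzky's theorem on cross-sections of convex bodies. {\it Funct. Anal. Appl.} 5, 1971.

\bibitem{PT} D.~M. Pellegrino and E.~V. Teixeira. The Adamczak--Prochno--Strzelecka--Strzelecki conjectures and a probabilistic Pitt theorem. arXiv:2611.40095, 2026.

\bibitem{Pis} G.~Pisier. Factorization of operators through $L_{p\infty}$ or $L_{p1}$ and non-commutative generalizations. {\it Math. Ann.} 276, 1986.

\bibitem{Rud} M.~Rudelson. Random vectors in the isotropic position. {\it J. Funct. Anal.} 164, 1999.

\bibitem{RV1} M.~Rudelson and R.~Vershynin. Combinatorics of random processes and sections of convex bodies. {\it Ann. of Math.} 164, 2006.

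\bibitem{RV2} M.~Rudelson and R.~Vershynin. On sparse reconstruction from Fourier and Gaussian measurements. {\it Comm. Pure Appl. Math.} 61, 2008.

\bibitem{SS} M.~Sawhney and M.~Sellke. Free energy universality of spherical spin glasses. Preprint, 2024.

\bibitem{Tal1} M.~Talagrand. The supremum of some canonical processes. {\it Amer. J. Math.} 116, 1994.

\bibitem{Tal3} M.~Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. {\it Publ. Math. IH\'ES} 81, 1995.

\bibitem{Tal2} M.~Talagrand. {\it Upper and Lower Bounds for Stochastic Processes}. Springer, 2014.

\bibitem{Ver} R.~Vershynin. Spectral norm of products of random and deterministic matrices. {\it Probab. Theory Related Fields} 150, 2011.

\bibitem{YBK} Y.~Q. Yin, Z.~D. Bai and P.~R. Krishnaiah. On the limit of the largest eigenvalue of the large dimensional sample covariance matrix. {\it Probab. Theory Related Fields} 78, 1988.

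\end{thebibliography}
\end{footnotesize}

\end{document}
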